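\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Lip}{Lip}
\title{Distortion thresholds for embeddings in the maximum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider the least dimension $k_D(n)$ such that every $n$-point metric
space embeds in $\ell_\infty^{k_D(n)}$ with distortion at most $D$.
Fr\'echet's embedding gives $k_D(n)\leq n-1$. We show that this bound is
asymptotically optimal when $D<3/2$, and that it can be improved by a
constant factor when $D>3/2$. More precisely, $n-k_D(n)$ is of order
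$\log n$ for $1<D<4/3$, lies between a positive power of $n$ and
$O(n^{9/10})$ for $4/3<D<3/2$, and is of order $n$ for $D>3/2$. A further
jump occurs at $D=2$. The embeddings are obtained by projecting onto the
max-plus semimodule of $1$-Lipschitz functions.
\end{abstract}
\maketitle

\section{Introduction}
In this paper, we study embeddings of finite metric spaces in
$\ell_\infty^k$, the space $\RR^k$ equipped with the maximum norm. A metric
space $(X,d)$ embeds in $\ell_\infty^k$ with \emph{distortion} at most
$D\geq 1$ if there is a map $F:X\to\RR^k$ such that
\begin{equation}\label{e-dist}
D^{-1}d(x,y)\leq \|F(x)-F(y)\|_\infty\leq d(x,y),\qquad \forall x,y\in X .
\end{equation}
We denote by $k_D(n)$ the least $k$ for which every $n$-point space has such
an embedding. Taking as coordinates the distances to all the points of $X$
but one, we get Fr\'echet's isometric embedding, so that $k_D(n)\leq n-1$. We
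call
\[
s_D(n)=n-k_D(n)
\]
the \emph{saving} at distortion $D$.

The numbers $k_D(n)$ have been studied from two sides. A first line of work
concerns the isometric case, a problem which goes back to Wolfe~\cite{wolfe},
Holszty\'nski~\cite{holsz} and Witsenhausen~\cite{wits}, who showed that
$\lfloor 2n/3\rfloor\leq k_1(n)\leq n-2$ for $n\geq4$. Ball~\cite{ball}
proved that $k_1(n)/n\to1$. A theorem of R\"odl and Ruci\'nski~\cite{rr} on
coverings of graphs yields $s_1(n)=O(\log n)$, and Petrov, Stolyarov and
Zatitskiy~\cite{psz} proved that $s_1(n)\to\infty$.

A second line of work comes from metric dimension reduction.
Matou\v{s}ek showed that $k_3(n)=O(\sqrt n\log n)$, whereas for $D<3$ a
counting argument gives $k_D(n)\geq c\,n$, with $c>0$ depending on $D$,
see~\cite{mat96} and~\cite[Ch.~15]{mat02}.

Thus, Fr\'echet's embedding is asymptotically optimal for $D=1$ and far from
optimal for $D=3$, and these results leave open at which distortion it ceases
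to be optimal. We show here that this happens at $D=3/2$: the ratio
$k_D(n)/n$ tends to $1$ when $D<3/2$, and stays bounded away from $1$ when
$D>3/2$. We also show that the saving ceases to be logarithmic at $D=4/3$,
and that $k_D(n)/n$ jumps again at $D=2$. These results are stated in
Theorem~\ref{th-main} and Proposition~\ref{prop-two}, and summarized in
Table~\ref{tab}.
\begin{table}[hbtp]
\[
\begin{array}{c|c}
\text{distortion}&\text{dimension}\\ \hline
1<D<4/3& k_D(n)=n-\Theta(\log n)\\
4/3<D<3/2& n-O(n^{9/10})\leq k_D(n)\leq n-\Omega(n^{\alpha}),\quad
\alpha=\alpha(D)>0\\
3/2<D<2& 2\lfloor n/3\rfloor\leq k_D(n)\leq (1-c)n,\quad c=c(D)>0\\
D\geq 2& k_D(n)\leq \lfloor n/2\rfloor
\end{array}
\]
\caption{The dimension needed at small distortion}\label{tab}
\end{table}

The value $3/2$ arises from two ways of letting one coordinate do the work of
two Fr\'echet coordinates. Suppose that the smallest distance is $1$. Two
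points at distance $1$ can share a coordinate as far as distances of at least
$D/(D-1)$ are concerned. Two points realizing the diameter can share one,
subject to a choice made at every other point, provided that one of them only
deals with distances of at most $D/(2-D)$. These two ranges meet precisely
when $D\geq3/2$. The second construction (Lemma~\ref{lem-double}) is our main
tool. Its coordinates separate a lower constraint from an upper constraint,
and they are given by a max-plus projector. In the other direction, we
construct a random space with distances $1$, $2$ and $3$ in which, for
$D<3/2$, a coordinate can serve essentially only one point
(Theorem~\ref{th-123}).

The first line of Table~\ref{tab} is the closest to earlier work: its proof
combines the theorem of~\cite{rr} with a Ramsey argument of the kind used by
Bourgain, Figiel and Milman~\cite{bfm}, see also~\cite{blmn}. The
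combinatorial pattern in Lemma~\ref{lem-double} is the decomposition of a
complete graph into double stars, which was used for geometric graphs by
Bose, Hurtado, Rivera-Campo and Wood~\cite{bhrw}. The lower bound
$2\lfloor n/3\rfloor$ comes from Roberts's extremal graph for
cubicity~\cite{roberts}. To our knowledge, the three thresholds are new. Our
proofs use the slack allowed by $D>1$, and they do not determine the order of
$s_1(n)$; see Remark~\ref{rk-open}.

Further references on the dimension of embeddings in the maximum norm include
the book~\cite{dl}, the survey~\cite{naor}, and the papers~\cite{fhjm} on
graphs and~\cite{chalmers} on trees.

\section{Preliminaries}
\subsection{Coverings by Lipschitz functions}
All metric spaces will be finite and nonempty. We fix $D>1$, and we set
\[
\lambda=1/D,\qquad \kappa=1/(1-\lambda).
\]
An \emph{edge} of $X$ is an unordered pair $xy$ of distinct points, and its
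\emph{length} is $d(x,y)$. The \emph{spread} of $X$ is the ratio between the
largest and the smallest length of an edge; a single point has spread $1$.

We denote by $\Lip(X)$ the set of $1$-Lipschitz functions $X\to\RR$, and we
say that $f\in\Lip(X)$ \emph{covers} the edge $xy$ if
$|f(x)-f(y)|\geq\lambda d(x,y)$. Condition~\eqref{e-dist} means that the
coordinates of $F$ belong to $\Lip(X)$ and that every edge is covered by one
of them. Let $\dim_D X$ be the least number of functions in $\Lip(X)$ needed
to cover all the edges, and let
\[
s_D(X)=|X|-\dim_D X .
\]
Then $s_D(n)$ is the minimum of $s_D(X)$ over all $n$-point spaces. The
number $s_D(X)$ is at least $1$, is nondecreasing in $D$, and does not change
when the metric is rescaled. Since $s_D(X)\geq1$, it will be enough to prove
our lower bounds on the saving for large spaces.

\subsection{Projection onto $\Lip(X)$}
The set $\Lip(X)$ is stable under pointwise maximum and under addition of
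constants. Together with the constant $-\infty$, it is therefore a max-plus
semimodule. If $u:X\to\RR\cup\{+\infty\}$ is not identically $+\infty$, the
function
\[
P(u)(x)=\min_{y\in X}\big(u(y)+d(x,y)\big)
\]
belongs to $\Lip(X)$, satisfies $P(u)\leq u$, and dominates every
$f\in\Lip(X)$ such that $f\leq u$. This is McShane's formula~\cite{mcshane}.
It is also an instance of the canonical projector onto a semimodule, on which
the max-plus separation theorems of~\cite{cgqs} are based. It gives the
following classical criterion.

\begin{lemma}\label{lem-sep}
Let $u$ be as above, and let $\ell:X\to\RR\cup\{-\infty\}$. There is a
function $f\in\Lip(X)$ such that $\ell\leq f\leq u$ if, and only if,
\begin{equation}\label{e-sep}
\ell(x)-u(y)\leq d(x,y),\qquad\forall x,y\in X .
\end{equation}
\end{lemma}
\begin{proof}
Both conditions are equivalent to $\ell\leq P(u)$.
\end{proof}

\begin{corollary}\label{cor-mono}
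If $Y\subset X$, every function of $\Lip(Y)$ extends to a function of
$\Lip(X)$, and $s_D(X)\geq s_D(Y)$.
\end{corollary}
\begin{proof}
To extend a function, give it the value $+\infty$ outside $Y$ and apply $P$.
The edges of $Y$ are thus covered by $\dim_D Y$ functions of $\Lip(X)$. The
other edges are covered by the $|X|-|Y|$ functions $d(x,\cdot)$, with
$x\in X\setminus Y$.
\end{proof}

\subsection{Sharing a coordinate between several points}
The function $d(x,\cdot)$ covers all the edges at $x$. We next give three
constructions of functions which cover many edges at more than one point. The
first one applies to two nearby points.

\begin{lemma}\label{lem-twin}
The function $d(\cdot,\{x,x'\})$ covers every edge which has $x$ or $x'$ as
an endpoint and has length at least $\kappa\, d(x,x')$.
\end{lemma}
\begin{proof}
Let $xy$ be such an edge. The function vanishes at $x$, and its value at $y$
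is at least $d(x,y)-d(x,x')\geq\lambda d(x,y)$. The case of $x'$ is
symmetric.
\end{proof}

The second one applies to edges of very different lengths. We set
$Q=1+2\kappa^2$.

\begin{lemma}\label{lem-scales}
Let $x_1,\dots,x_p$ be distinct points of $X$, and let $\rho_1,\dots,\rho_p$
be positive numbers such that $\rho_i\geq Q\rho_{i+1}$ for $i<p$. Then, a
single function of $\Lip(X)$ covers all the edges $x_iy$ such that
$\rho_i\leq d(x_i,y)\leq\kappa\rho_i$.
\end{lemma}
\begin{proof}
Consider the directed graph on $X$ which has an \emph{ordinary} arc from $x$
to $y$, of weight $d(x,y)$, for all $x\neq y$, and a \emph{special} arc from
$y$ to $x_i$, of weight $-\lambda d(x_i,y)$, for every edge $x_iy$ as in the
statement.

We claim that no circuit has negative weight. It suffices to consider an
elementary circuit containing a special arc. It contains at most one special
arc entering each $x_i$. Let $j$ be the least index for which it contains
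one, let $q$ be the length of this arc, let $q'$ be the total length of the
other special arcs of the circuit, and let $w$ be the total length of its
ordinary arcs. We have $q\geq\rho_j$ and
$q'\leq\kappa\rho_j/(Q-1)=\rho_j/(2\kappa)$. The triangle inequality gives
$q\leq w+q'$. Hence, the weight of the circuit is
\[
w-\lambda(q+q')\geq q/\kappa-2q'\geq0 .
\]

We may therefore define $f(x)$ as the least weight of a path, possibly empty,
ending at $x$. The ordinary arcs show that $f\in\Lip(X)$, and the special
arcs show that $f(x_i)\leq f(y)-\lambda d(x_i,y)$ for all the edges under
consideration.
\end{proof}

The third one applies to pairs of points which almost realize the diameter.

\begin{lemma}[Double stars]\label{lem-double}
Let $S=\{a_1,b_1,\dots,a_p,b_p\}$ be a space of $2p$ points, whose edges have
lengths in $[1,\Delta]$. Assume that $d(a_i,b_i)\geq\Delta-\eta$ for all $i$,
and let $0<q\leq\Delta$ be such that
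\begin{equation}\label{e-key}
(2\lambda-1)q+\eta\leq1 .
\end{equation}
Then, $p$ functions of $\Lip(S)$ cover all the edges of $S$, except possibly
those which have length greater than $q$ and an endpoint in
$\{b_1,\dots,b_p\}$.
\end{lemma}
\begin{proof}
For every $i$, split $S\setminus\{a_i,b_i\}$ into the two disjoint sets
\[
A_i=\{a_j\mid j>i\}\cup\{b_j\mid j<i\},\qquad
B_i=\{b_j\mid j>i\}\cup\{a_j\mid j<i\}.
\]
If $i<j$, we have $a_j\in A_i$, $b_j\in B_i$, $b_i\in A_j$ and $a_i\in B_j$.
So, every edge of $S$ is, for some $i$, of the form $a_ib_i$, or $a_ix$ with
$x\in A_i$, or $b_iy$ with $y\in B_i$.

Fix $i$, and set $L=d(a_i,b_i)$ and $B_i'=\{y\in B_i\mid d(b_i,y)\leq q\}$.
Define
\begin{gather*}
\ell(a_i)=u(a_i)=0,\qquad \ell(b_i)=u(b_i)=L,\\
\ell(x)=\lambda d(a_i,x)\quad(x\in A_i),\qquad
u(y)=L-\lambda d(b_i,y)\quad(y\in B_i'),
\end{gather*}
the remaining values of $\ell$ and $u$ being $-\infty$ and $+\infty$,
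respectively. A function $f\in\Lip(S)$ such that $\ell\leq f\leq u$ covers
$a_ib_i$, the edges $a_ix$ with $x\in A_i$, and the edges $b_iy$ with
$y\in B_i'$. It remains to check~\eqref{e-sep}.

We have $\ell\leq d(a_i,\cdot)$, and $u$ coincides with $d(a_i,\cdot)$ on
$\{a_i,b_i\}$, so~\eqref{e-sep} holds when $y\in\{a_i,b_i\}$. Likewise,
$u\geq L-d(b_i,\cdot)$, and $\ell$ coincides with $L-d(b_i,\cdot)$ on
$\{a_i,b_i\}$, so~\eqref{e-sep} holds when $x\in\{a_i,b_i\}$. The only other
case in which its left hand side is finite is $x\in A_i$, $y\in B_i'$. Then
$x\neq y$, and since $q\leq\Delta$,
\begin{align*}
\ell(x)-u(y)&\leq\lambda\Delta+\lambda q-(\Delta-\eta)
=\lambda q-(1-\lambda)\Delta+\eta\\
&\leq(2\lambda-1)q+\eta\leq1\leq d(x,y). \qedhere
\end{align*}
\end{proof}

\begin{example}
Suppose that all the edges of $S$ have length $1$ or $2$, and that
$d(a_i,b_i)=2$ for all $i$. We may take $q=\Delta=2$ and $\eta=0$, and
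\eqref{e-key} reads $D\geq4/3$. Such a space thus embeds with distortion
$4/3$ in dimension $|S|/2$, whatever its other distances are.
\end{example}

\section{Embedding theorems}
\subsection{Reduction to spaces of bounded spread}
Lemma~\ref{lem-double} requires some control of the smallest and of the
largest distances. To prepare for its use, we show that a space with a small
saving contains a large subset on which such a control is available.

\begin{proposition}\label{prop-spread}
There is a constant $c>0$, depending only on $D$, such that every space $X$
with $n\geq2$ points either satisfies $s_D(X)\geq cn$, or has a subset of at
least $cn$ points whose spread is at most $8\kappa$.
\end{proposition}
\begin{proof}
Remove from $X$ a closest pair of points, then a closest pair of the
remaining points, and so on. We obtain $m=\lfloor n/2\rfloor\geq n/3$
disjoint pairs. Let $Y$ be their union, and for $x\in Y$, let $r(x)$ be the
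distance from $x$ to its partner. By construction,
\begin{equation}\label{e-greedy}
d(x,y)\geq\min(r(x),r(y))\qquad\text{for all distinct }x,y\in Y .
\end{equation}
Apply Lemma~\ref{lem-twin} to each of the $m$ pairs. An edge $xy$ of $Y$ with
$r(x)\leq r(y)$ which is not covered by the resulting functions satisfies
\begin{equation}\label{e-short}
r(x)\leq d(x,y)<\kappa\, r(x).
\end{equation}

For $j\in\mathbb Z$, let $Y_j=\{x\in Y\mid 2^j\leq r(x)<2^{j+1}\}$, and let
$N=\max_j|Y_j|$. Choose an integer $M$, depending only on $D$, such that
$2^{M-1}\geq Q$. We can partition $Y$ into at most $MN$ sets, in such a way
that the points of each set belong to distinct classes $Y_j$ whose indices
are congruent modulo $M$. Lemma~\ref{lem-scales} applies to each of these
sets, with $\rho_i=r(x_i)$. So, the edges~\eqref{e-short} are covered by $MN$
functions, and $\dim_DY\leq m+MN$. If $N\leq m/(2M)$,
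Corollary~\ref{cor-mono} gives $s_D(X)\geq m/2$.

Assume now that $N>m/(2M)$. Take a class $W=Y_j$ with $N$ points, and rescale
the metric so that $2^j=1$. The set $W$ is a union of $N/2$ pairs, and
by~\eqref{e-greedy} its edges have length at least $1$. By
Lemma~\ref{lem-twin}, those of length at least $2\kappa$ are covered by $N/2$
functions.

If some closed ball of $W$ of radius $4\kappa$ has more than $N/4$ points, it
is a subset of spread at most $8\kappa$. Otherwise, the graph joining the
points of $W$ at distance at most $4\kappa$ has degrees at most $N/4-1$. By
greedy coloring, $W$ is then partitioned into at most $N/4$ sets $A$ in which
all mutual distances exceed $4\kappa$. If $x\in A$ and $d(x,y)<2\kappa$, we
have $d(y,A)=d(x,y)$, so that $d(\cdot,A)$ covers $xy$. Hence,
$\dim_DW\leq3N/4$ and $s_D(X)\geq N/4$.

In all cases, the conclusion holds with $c=1/(24M)$.
\end{proof}

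\begin{definition}
Let $\eta>0$. We say that a space $V$ with at least $20$ points is
\emph{$\eta$-homogeneous} if its smallest edge length is $1$, and if every
subset of at least $|V|/10$ points contains both an edge of length at most
$1+\eta$ and an edge of length at least $\operatorname{diam}V-\eta$.
\end{definition}

\begin{lemma}\label{lem-homog}
Let $K\geq1$, $\eta>0$, and $\gamma=10^{-\lceil K/\eta\rceil}$. Every space
$W$ of spread at most $K$ such that $\gamma|W|\geq20$ has a subset $V$ of at
least $\gamma|W|$ points which is $\eta$-homogeneous after rescaling.
Moreover, the rescaled space $V$ contains more than $9|V|/20$ disjoint edges
of length at least $\operatorname{diam}V-\eta$.
\end{lemma}
\begin{proof}
Rescale $W$ so that its edge lengths lie in $[1,K]$. For $V\subset W$, denote
by $r_V$ and $\Delta_V$ the smallest and the largest edge length of $V$.
Start from $V=W$. As long as $V$ has a subset $U$ of at least $|V|/10$ points
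such that $r_U>r_V+\eta$ or $\Delta_U<\Delta_V-\eta$, replace $V$ by $U$.
During the first $\lceil K/\eta\rceil$ replacements, $V$ keeps at least
$\gamma|W|\geq20$ points. Each of them decreases the number
$\Delta_V-r_V\in[0,K)$ by more than $\eta$, so there are fewer than $K/\eta$
replacements. Dividing the distances of the final set by $r_V\geq1$, we get
an $\eta$-homogeneous space.

Finally, we can remove from this space the endpoints of an edge of length at
least $\operatorname{diam}V-\eta$, and repeat this until fewer than $|V|/10$
points remain.
\end{proof}

\subsection{Linear saving above distortion $3/2$}
We now combine the nearby pairs of Lemma~\ref{lem-twin} with the distant
pairs of Lemma~\ref{lem-double}, so as to spend three coordinates on four
points.

\begin{theorem}\label{th-linear}
If $D>3/2$, there is a constant $c>0$ such that $s_D(n)\geq cn$ for all $n$.
\end{theorem}
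\begin{proof}
Since the saving is nondecreasing in $D$, we may assume that $D\leq2$. Then
$1/2\leq\lambda<2/3$, so that
\[
0\leq(2\lambda-1)\kappa=\frac{2\lambda-1}{1-\lambda}<1 .
\]
Choose $\eta>0$ such that $(2\lambda-1)\kappa(1+\eta)+\eta\leq1$. By
Proposition~\ref{prop-spread}, Lemma~\ref{lem-homog} and
Corollary~\ref{cor-mono}, it suffices to show that the $\eta$-homogeneous
space $V$ given by Lemma~\ref{lem-homog} satisfies $s_D(V)\geq7|V|/40$.

Let $\Delta=\operatorname{diam}V$, and take more than $9|V|/20$ disjoint
edges $a_ib_i$ of length at least $\Delta-\eta$. By homogeneity, we can form
disjoint pairs of points $b_i$ at distance at most $1+\eta$, until fewer than
$|V|/10$ of the $b_i$ remain unpaired. This gives $t$ pairs, with
\[
2t>\frac{9|V|}{20}-\frac{|V|}{10}=\frac{7|V|}{20}.
\]
Let $S$ consist of the $2t$ paired points $b_i$ and of the corresponding
points $a_i$.

Set $q=\min(\Delta,\kappa(1+\eta))$. By the choice of $\eta$,
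\eqref{e-key} holds. Lemma~\ref{lem-double} provides $2t$ functions which
cover all the edges of $S$, except possibly some edges of length greater than
$q$ having an endpoint $b_i$. Since no edge is longer than $\Delta$, such an
edge has length greater than $\kappa(1+\eta)$. It is therefore covered by the
function that Lemma~\ref{lem-twin} associates to $b_i$ and to the point
paired with it. Thus $|S|=4t$ and $\dim_DS\leq3t$, so that
$s_D(V)\geq s_D(S)\geq t$.
\end{proof}

\subsection{Savings at smaller distortion}
When $D>4/3$, double stars alone suffice on sets of spread slightly larger
than $2$, and such sets can be found with polynomial size.

\begin{theorem}\label{th-poly}
If $D>4/3$, there are constants $c,\alpha>0$ such that
$s_D(n)\geq cn^\alpha$ for all $n$.
\end{theorem}

The proof uses a standard covering argument.

\begin{lemma}\label{lem-net}
Let $0<\theta<1/2$, let $K\geq1$, and let $h$ be an integer such that
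$(2\theta)^hK<1$. Every space $W$ of spread at most $K$ has a subset of at
least $|W|^{1/h}$ points whose spread is at most $1/\theta$.
\end{lemma}
\begin{proof}
Rescale $W$ so that its edge lengths lie in $[1,K]$, and let $z$ be the
largest size of a subset of spread at most $1/\theta$. Let $U\subset W$ have
diameter $\delta>0$. A maximal subset of $U$ whose mutual distances are at
least $\theta\delta$ has spread at most $1/\theta$, so it has at most $z$
points. The balls of radius $\theta\delta$ around these points cover $U$.
Hence, $U$ is a union of at most $z$ sets of diameter at most
$2\theta\delta$. After $h$ iterations, $W$ is a union of at most $z^h$ sets
of diameter less than $1$, each of which has at most one point. So,
$|W|\leq z^h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-poly}]
We may again assume that $D\leq2$, so that $0\leq2\lambda-1<1/2$. Choose
$\theta$ such that $2\lambda-1<\theta<1/2$, and set
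$\eta=1-(2\lambda-1)/\theta>0$. By Proposition~\ref{prop-spread},
Lemma~\ref{lem-net} and Corollary~\ref{cor-mono}, it suffices to show that
every large space $Z$ of spread at most $1/\theta$ has a saving of at least a
constant times $|Z|$.

Apply Lemma~\ref{lem-homog} to $Z$, with $K=1/\theta$. The rescaled space $V$
has edge lengths in $[1,\Delta]$, where
$\Delta=\operatorname{diam}V\leq1/\theta$, and it contains $p>9|V|/20$
disjoint edges of length at least $\Delta-\eta$. Let $S$ be the set of their
endpoints. Condition~\eqref{e-key} holds with $q=\Delta$, and for this value
of $q$ Lemma~\ref{lem-double} leaves no edge uncovered. Hence,
$s_D(Z)\geq s_D(S)\geq p\geq9\gamma|Z|/20$.
\end{proof}

\begin{proposition}\label{prop-log}
If $D>1$, there is a constant $c>0$ such that $s_D(n)\geq c\log n$ for
all~$n$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop-spread} and Corollary~\ref{cor-mono}, it suffices to
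consider a large space $W$ with edge lengths in $[1,8\kappa]$. Color the edge
$xy$ by $\lfloor\log_Dd(x,y)\rfloor$. The number of colors is bounded in
terms of $D$. Every coloring with $k\geq2$ colors of the complete graph on
$k^{kt}$ vertices has a monochromatic clique of size $t$. So, there are
$\delta>0$ and a set $S\subset W$ of $t\geq c'\log|W|$ points whose edge
lengths lie in $[\delta,D\delta]$, where $c'>0$ depends only on $D$. Any
injection $S\to\{0,\delta\}^{\lceil\log_2t\rceil}$ satisfies~\eqref{e-dist}.
Hence, $s_D(W)\geq t-\lceil\log_2t\rceil$.
\end{proof}

\section{Lower bounds on the dimension and thresholds}
We now show that the constants $4/3$ and $3/2$ in Theorems~\ref{th-poly}
and~\ref{th-linear} cannot be lowered. To $f\in\Lip(X)$ and $g>0$, we
associate the set
\[
E_f=\{(a,b)\in X\times X\mid f(b)-f(a)>g\},
\]
and we denote by $A_f$ and $B_f$ its projections on the first and on the
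second factor.

\begin{lemma}\label{lem-cross}
If $\operatorname{diam}X\leq L$, then $d(a,b)>2g-L$ for all $a\in A_f$ and
$b\in B_f$.
\end{lemma}
\begin{proof}
Choose $x$ and $y$ such that $(a,x),(y,b)\in E_f$. Then,
\[
d(a,b)\geq f(b)-f(a)
=\big(f(x)-f(a)\big)+\big(f(b)-f(y)\big)-\big(f(x)-f(y)\big)>2g-L .\qedhere
\]
\end{proof}

Below $4/3$, the problem reduces to the following result.

\begin{theorem}[R\"odl and Ruci\'nski~\cite{rr}]\label{th-rr}
There is a constant $C$ such that, for all large $n$, there is a graph on $n$
vertices whose edges cannot be covered by fewer than $n-C\log n$ of its
complete bipartite subgraphs.
\end{theorem}

\begin{corollary}\label{cor-12}
If $D<4/3$, then $s_D(n)\leq C\log n$ for all large $n$.
\end{corollary}
\begin{proof}
Let $H$ be the graph of Theorem~\ref{th-rr}. Give length $2$ to the edges of
$H$, and length $1$ to the other pairs of vertices. This defines a metric.
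Take $g=3/2$ and $L=2$. By Lemma~\ref{lem-cross}, for every $1$-Lipschitz
function $f$, the sets $A_f$ and $B_f$ are disjoint and completely joined in
$H$. Since $2/D>3/2$, every edge of $H$ covered by $f$ joins $A_f$ to $B_f$.
So, at least $n-C\log n$ functions are needed.
\end{proof}

Between $4/3$ and $3/2$, we must exclude double stars. We do so by placing
short edges between any two large sets of points.

\begin{theorem}\label{th-123}
For all large $n$, there is an $n$-point space $X$, with edge lengths in
$\{1,2,3\}$, such that
\[
\dim_DX\geq n-16\,n^{8/9}\sqrt{\ln n}\qquad\text{for all }D<3/2 .
\]
\end{theorem}

The edges of length $1$ and of length $3$ will be given by the next lemma. We
set $m=\lceil3n^{5/9}\ln n\rceil$.

\begin{lemma}\label{lem-graphs}
For all large $n$, there are graphs $G$ and $H$ on the same $n$ vertices such
that:
\begin{enumerate}
\item\label{p1} the endpoints of an edge of $H$ are not adjacent in $G$, and
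have no common neighbor in $G$;
\item\label{p2} any two disjoint sets of $m$ vertices are joined by an edge
of $G$;
\item\label{p3} in $H$, any two vertices have at most $2n^{5/9}$ common
neighbors, and any ten vertices have at most nine common neighbors;
\item\label{p4} every set of $t\geq20n^{8/9}$ vertices contains at least
$n^{-2/9}t^2/8$ edges of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the random graph in which the edges are present independently with
probability $n^{-5/9}$. Property~\eqref{p2} fails with probability at most
\[
n^{2m}\exp(-n^{-5/9}m^2)\leq n^{-m}.
\]
By Chernoff's bound, all the degrees of $G$ are at most $2n^{4/9}$, with
probability tending to $1$. Fix a graph $G$ with these two properties. Say
that a pair of distinct vertices is \emph{allowed} if they are not adjacent
in $G$ and have no common neighbor in $G$. Each vertex belongs to at most
$4n^{8/9}$ pairs which are not allowed. So, a set of $t\geq20n^{8/9}$
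vertices contains at least $t(t-1-4n^{8/9})/2\geq t^2/4$ allowed pairs.

Put each allowed pair in $H$ independently, with probability $p=n^{-2/9}$.
Then~\eqref{p1} holds. The number of common neighbors of two given vertices
is binomial, with mean at most $p^2n=n^{5/9}$, so it exceeds $2n^{5/9}$ with
probability at most $\exp(-n^{5/9}/3)$. The expected number of copies of
$K_{10,10}$ in $H$ is at most $n^{20}p^{100}=n^{-20/9}$. Hence, \eqref{p3}
holds with probability tending to $1$. Finally, by Chernoff's bound,
\eqref{p4} fails with probability at most
\[
\sum_{20n^{8/9}\leq t\leq n}n^t\exp(-pt^2/32),
\]
which tends to $0$ because $pt\geq20n^{2/3}$ in this range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-123}]
Let $X$ be the vertex set in Lemma~\ref{lem-graphs}. Give length $1$ to the
edges of $G$, length $3$ to the edges of $H$, and length $2$ to the other
pairs. The triangle inequality could only fail for a triangle with sides
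$1,1,3$, which is excluded by~\eqref{p1}.

Take $g=2$ and $L=3$, and let $f\in\Lip(X)$. Every pair in $E_f$ is an edge
of $H$. Since $3/D>2$, every edge of $H$ covered by $f$ belongs to $E_f$,
with one of its two orientations. We claim that there is a point $z_f$ such
that
\begin{equation}\label{e-claim}
\text{$f$ covers at most $30\,n^{5/9}\ln n$ edges of $H$ which do not contain
$z_f$.}
\end{equation}
We may assume that $E_f\neq\emptyset$. By Lemma~\ref{lem-cross}, the sets
$A_f$ and $B_f$ are disjoint, and no edge of $G$ joins them. By~\eqref{p2},
one of them has fewer than $m$ points. Replacing $f$ by $-f$ if necessary, we
may assume that $A_f=\{a_1,\dots,a_k\}$, with $k<m$ and
$f(a_1)\leq\dots\leq f(a_k)$. The sets
\[
N_j=\{b\in X\mid f(b)>f(a_j)+2\}
\]
decrease with $j$, so that $N_j$ consists of common neighbors of
$a_1,\dots,a_j$ in $H$. By~\eqref{p3}, we have $|N_j|\leq2n^{5/9}$ for
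$j\geq2$, and $|N_j|\leq9$ for $j\geq10$. Therefore,
\[
\sum_{j\geq2}|N_j|\leq16n^{5/9}+9m\leq30\,n^{5/9}\ln n
\]
for large $n$, which proves~\eqref{e-claim} with $z_f=a_1$.

Consider now $\dim_DX\leq n$ functions covering all the edges of $X$, and let
$T$ be the set obtained by removing from $X$ the points $z_f$ associated to
them. Its size $t$ is at least $n-\dim_DX$. By~\eqref{e-claim}, $T$ contains
at most $30\,n^{14/9}\ln n$ edges of $H$. By~\eqref{p4}, either
$t<20n^{8/9}$, or
\[
t^2\leq240\,n^{16/9}\ln n .
\]
In both cases, $t\leq16\,n^{8/9}\sqrt{\ln n}$ for large $n$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{th-main}
Let $D>1$ be fixed, and let $n\to\infty$.
\begin{enumerate}
\item If $D<4/3$, then $n-k_D(n)=\Theta(\log n)$.
\item If $4/3<D<3/2$, then $n-k_D(n)=O(n^{9/10})$, and
$n-k_D(n)=\Omega(n^\alpha)$ for some $\alpha>0$ depending on $D$.
\item If $D>3/2$, then $n-k_D(n)=\Theta(n)$.
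\end{enumerate}
In particular, $k_D(n)/n\to1$ if $D<3/2$, and $\limsup_n k_D(n)/n<1$ if
$D>3/2$.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition~\ref{prop-log} and
Corollary~\ref{cor-12}, the second one from Theorems~\ref{th-poly}
and~\ref{th-123}, and the third one from Theorem~\ref{th-linear}.
\end{proof}

In Lemma~\ref{lem-double}, every other point has to choose between $a_i$ and
$b_i$. At distortion $2$, this choice is no longer needed for a pair
realizing the diameter, which produces one more threshold.

\begin{proposition}\label{prop-two}
We have $k_D(n)\geq2\lfloor n/3\rfloor$ if $D<2$, and
$k_D(n)\leq\lfloor n/2\rfloor$ if $D\geq2$.
\end{proposition}
\begin{proof}
Let $D<2$. Choose $\lfloor n/3\rfloor$ disjoint triples in a set of $n$
points, give length $2$ to the edges inside a triple, and length $1$ to all
the other edges. A $1$-Lipschitz function $f$ varies by more than $1$ along
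every edge of length $2$ that it covers. If $f(x)-f(a)>1$ and $f(b)-f(y)>1$,
where $ax$ and $yb$ lie in different triples, then
\[
2<\big(f(b)-f(a)\big)+\big(f(x)-f(y)\big)\leq d(a,b)+d(x,y)=2,
\]
a contradiction. So, $f$ covers edges of at most one triple. It cannot cover
all three edges of this triple, since it varies by at most $2$ on it. Hence,
every triple requires two functions of its own.

Let now $D\geq2$, let $X$ have $n\geq2$ points, and let $a,b\in X$ realize
the diameter. The function $f=\frac12\big(d(a,\cdot)-d(b,\cdot)\big)$ belongs
to $\Lip(X)$, and
\[
f(x)-f(a)=\tfrac12\big(d(a,x)+d(a,b)-d(b,x)\big)\geq\tfrac12d(a,x),
\qquad\forall x\in X .
\]
So, $f$ covers all the edges at $a$ and, by symmetry, all the edges at $b$.
We conclude by induction on $n$, extending to $X$ the functions used for
$X\setminus\{a,b\}$ by Corollary~\ref{cor-mono}.
\end{proof}

\begin{remark}\label{rk-open}
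Theorem~\ref{th-main} locates the thresholds, but it gives neither the exact
exponent of the saving for $4/3<D<3/2$, nor its order at the three values
$D=1$, $4/3$ and $3/2$. At $D=4/3$, we only get bounds of order $\log n$ and
$n^{9/10}$, and at $D=3/2$, bounds of order $n^\alpha$ and $n$. The constant
obtained in Proposition~\ref{prop-log} tends to $0$ as $D\to1$, so our
results do not decide whether $s_1(n)$ is of order $\log n$.
\end{remark}

\end{document}
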